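# Heisenberg-Limited Momentum-Resolved Spectroscopy Using a Moving Quantum Probe

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how efficiently one local quantum probe can measure the dispersion relation of an infinite lattice system when the form of the band is unknown. We give a protocol in which a weakly coupled two-level probe moves across the lattice, touches one site at a time, and is read out only through its population. For bosonic or fermionic Gaussian systems in up to three dimensions, it returns the excitation energy at a chosen momentum to accuracy $\varepsilon$ in total time $O(1/\varepsilon)$. The proof controls all orders in the coupling. In one and two dimensions, any probe speed above the group velocity suffices. For $d\ge2$ the group velocity is a sharp threshold: a faster probe needs polynomial time, whereas a slower one, and in particular a static one, needs more than any power of $1/\varepsilon$. The polynomial bound extends to isolated quasiparticle lines of interacting systems. We apply the results to the long-range Kitaev chain and the 2D superfluid Bose-Hubbard model.

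## I. Introduction

An impurity immersed in a quantum gas records information about its host, which can then be read without measuring the host. Such probes have been proposed for phonon spectra, dynamic structure factors and energy gaps [1–3]. Cosco, Borrelli, Plastina and Maniscalco [4,5] showed that a single probe can also resolve momentum. They place it at $d+1$ positions in a unit cell and infer the momentum of each resonance from ratios of transition probabilities.

That scheme is derived at leading order in the coupling. It requires resolved peaks, and hence a measurement time that grows with the lattice. Reference [4] proposes an extension to the thermodynamic limit based on decay rates. For $d\ge2$, however, each frequency is then resonant with a whole curve or surface of momenta, and the ratios give only averages over it.

Other routes to momentum resolution use local control and readout of the system itself [6], or several sensors [7–9]. Moving detectors are known to be sensitive to the dispersion relation [10,11], and probe-reservoir bound states can improve the estimation of parameters of a spectral density [12].

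The strongest guarantees for local probes come from Hamiltonian learning. Chen, Cotler and Huang [13] learn generic translation- and rotation-invariant nearest-neighbour spin models from one site in time $\mathrm{poly}(1/\varepsilon)$. Their framework allows mobile probes, and they list Heisenberg scaling, long-range couplings, and bosons or fermions as open directions. Matsuura *et al.* [14] dispense with a model and obtain the local spectral measure, without momentum resolution, at polynomial cost. The Heisenberg scaling $1/\varepsilon$ [15] has been reached with a single measured qubit by Liu *et al.* [16], but their protocol applies fast control pulses throughout the system.

Here we obtain momentum resolution and Heisenberg scaling together, in infinite volume, with no parametric model and with control of the probe alone. We also identify the probe speed at which efficient spectroscopy becomes possible. To our knowledge both results are new.

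The protocol builds on Ramsey interferometry [17] and multiscale phase estimation [18,19]. Its use of random local couplings in place of an extended one is in the spirit of Ref. [20], and its path resembles the self-similar walks of Ref. [21]. The main new step is a bound on the full Dyson series in terms of the self-intersections of that path.

## II. Quantum Probing Protocols

### A. Momentum-resolved spectroscopy

The system lives on $\mathbb Z^d$. We set $\hbar=1$ and write $\int_k=\int_{[-\pi,\pi]^d}d^dk/(2\pi)^d$. At time $s$ the Hamiltonian is

$$
H(s)=H_{MB}+\nu(s)\,\sigma^+\sigma^-+g(s)\big[\sigma^+\Phi_{x(s)}+\mathrm{H.c.}\big],\tag{1}
$$

where $\sigma^+=|e\rangle\langle g|$ and $\Phi_x$ is a system operator at site $x$. We control the position $x(s)$, the coupling $g(s)$, and the splitting $\nu(s)$, which may have either sign. For fermionic $\Phi$ the probe is a fermionic level. A qubit commuting with $\Phi$ reduces to this case on multiplying $\sigma^\pm$ by an auxiliary Majorana operator.

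Each run starts from $|g\rangle$ and a fresh copy of the system, and ends with a population measurement. The cost $T$ is the sum of the durations of all runs. The spectral measure $S_k\geq0$ is defined by

$$
C(x,s)=\langle\Phi_x^\dagger(s)\Phi_0(0)\rangle=\int_k\int S_k(d\omega)\,e^{i(\omega s-k\cdot x)} .\tag{2}
$$

Let $k_0$ be the momentum of interest. We use three assumptions.

*i) Bounded fluctuations.* The state is stationary and translation invariant, and the Fourier transforms of $\langle\Phi_x^\dagger\Phi_0\rangle$ and $\langle\Phi_x\Phi_0^\dagger\rangle$ are bounded by $W$. By Cauchy-Schwarz, the spatial Fourier transform of every two-point function of $\Phi,\Phi^\dagger$ is then bounded by $W$ at all times. In particular $S_k(\mathbb R)\le W$.

*ii) An isolated line.* On a ball of radius $\rho$ around $k_0$,

$$
S_k=w(k)\,\delta_{\omega(k)}+S'_k,\qquad |\omega(k)-\nu_0|\le\Omega ,
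$$

where $S_k'$ has no weight within $\Omega+\Delta$ of $\nu_0$, for some $\Delta>0$. On this ball,

$$
w\ge w_0>0,\qquad |\nabla w|\le M,\qquad |\nabla\omega|\le v_*,\qquad \|\nabla^2\omega\|\le M .
$$

*iii) Gaussian statistics.* The correlation functions of $\Phi,\Phi^\dagger$ obey the bosonic or fermionic Wick theorem.

The quasiparticle models of Ref. [4] correspond to $w=|\gamma_k|^2n_k$ and $S'=0$, with coupling amplitudes $\gamma_k$ and occupations $n_k$. We assume knowledge only of the constants in *i)* and *ii)*. Outside the ball the spectrum may be singular, continuous, or degenerate with the line.

**Result 1.** *Assume i) and ii), fix any $V>v_*$, and let $\delta\le1/2$. The protocol below returns $\omega(k_0)$ to within $\varepsilon$, with probability at least $1-\delta$, using the following resources.*

| System | Maximum speed | $T/\log(1/\delta)$ | Coupling in the last round |
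|---|---|---|---|
| Gaussian, $d=1,2$ | $V$ | $O(\varepsilon^{-1})$ | $O(\varepsilon^{1-d/4})$ |
| Gaussian, $d=3$ | $O(\varepsilon^{-1/2})$ | $O(\varepsilon^{-1})$ | $O(\varepsilon^{1/4})$ |
| Gaussian, $d\ge3$ | $V$ | $O(\varepsilon^{-(d-1)})$ | $O(\varepsilon^{1/2})$ |
| Interacting, bounded $\Phi$, any $d$ | $V$ | $O(\varepsilon^{-(2d+1)})$ | $O(\varepsilon^{1+d/4})$ |

*The implied constants depend only on $d$, $V$ and the constants in i) and ii). In the last row, which does not use iii), they also depend on a known bound on $\|\Phi\|$.*

#### 1. Random scans

An energy resolution $1/t$ requires following a wave packet for a time $t$. The packet drifts at the group velocity and spreads over a length of order $\sqrt t$. We therefore let the probe drift with it while sampling its extent at random.

Fix a momentum $k$, a trial frequency $\nu$, and a trial velocity $u$ with $|u|\le v_*$. Let $\ell=2^A$ be the power of two in $[K\sqrt t,2K\sqrt t)$, where the constant $K$ is chosen in Appendix A.

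Let $\mu_L$ be the law of the difference of two independent uniform points of $\{0,\dots,L-1\}^d$. It satisfies $\mu_L(y)\le L^{-d}$, and its characteristic function is

$$
f_L(q)=\prod_{i=1}^d\left[\frac{\sin(Lq_i/2)}{L\sin(q_i/2)}\right]^2\ge0,\qquad\int_qf_L=L^{-d}.\tag{3}
$$

Draw independent vectors $\xi_{a,i}\sim\mu_{2^a}$, for $0\le a\le A$ and $i\geq0$. Given a time step $\tau$, a *scan* consists of $n=\lfloor t/(6\tau)\rfloor$ kicks. Kick $j=0,\dots,n-1$ starts at time $s_j$ and acts on site $x_j$, where

$$
s_j=\tau\sum_{a=0}^A2^a\lfloor j/3^a\rfloor,\qquad x_j=[us_j]+y_j,\qquad y_j=\sum_{a=0}^A\xi_{a,\lfloor j/3^a\rfloor}.\tag{4}
$$

Here $[\cdot]$ denotes the nearest site. A kick has constant coupling $g$, duration $D<\tau$ and area $\theta=gD$. The coupling is off while the probe travels.

Thus a displacement of size $2^a$ is redrawn every $3^a$ kicks. Because $2<3$, this needs only a finite speed. Because $3<2^2$, the probe rarely revisits a site even in two dimensions.

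Explicitly, $s_j\le3\tau j$, so a scan lasts at most $t/2$. Also $s_j-s_{j-1}=\tau\sum_{a:\,3^a\mid j}2^a\ge\tau$, and $|y_j-y_{j-1}|\le2\sqrt d\,(s_j-s_{j-1})/\tau$. Including the rounding, the speed during a scan is at most

$$
\frac{v_*+3\sqrt d/\tau}{1-D/\tau}.\tag{5}
$$

We choose constants $\tau$ large and $D/\tau$ small so that this is below $V$. For the second row of the table we instead take $\tau=2D=t^{-1/2}$.

#### 2. Ramsey fringes

A run consists of two independently drawn scans. The second is delayed by $t+\zeta$ and displaced by $[ut]+Z$. Here $\zeta$ is uniform in $[-t^{1/4},t^{1/4}]$ and $Z\sim\mu_\ell$, and both are independent of the scans. Travel between the scans needs speed at most $v_*+O(t^{-1/2})$, and the run lasts less than $2t$ for large $t$.

During the kicks $\nu(s)=\nu$. Between them we detune the probe so that, modulo $2\pi$, its accumulated phase at each kick is

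$$
\vartheta(s)=\nu s-k\cdot x(s)+\begin{cases}0&\text{first scan},\\ \varphi&\text{second scan}.\end{cases}\tag{6}
$$

All random variables are redrawn in every run. Let $\Gamma(\varphi)$ be the resulting exact probability of finding the probe in $|e\rangle$, and define

$$
R=\tfrac14\big[\Gamma(0)-\Gamma(\pi)+i\Gamma(\tfrac\pi2)-i\Gamma(\tfrac{3\pi}2)\big],\qquad P=\theta^2n^2\ell^{-d}.\tag{7}
$$

Suppose that $|k-k_0|\le\rho/2$, that $t$ exceeds a constant $t_0$, and that

$$
|\nu-\omega(k)|\le1/t,\qquad|u-\nabla\omega(k)|\le2\sqrt{dM/t}.\tag{8}
$$

Appendix A shows that the second-order part $R_2$ of $R$ is a fringe whose phase is the energy offset:

$$
\big|R_2-\mathcal A\,e^{i[\omega(k)-\nu]t}\big|\le\frac{\mathcal A}{40},\qquad\mathcal A\ge c_0P,\qquad c_0=\frac{w_0}{8(2\pi)^d}.\tag{9}
$$

Under *iii)*, it also shows that all higher orders together obey

$$
|R-R_2|\le32\,W\eta P\qquad\text{whenever}\quad\eta:=16W\theta^2nG\le\tfrac12,\tag{10}
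$$

where

$$
G=1+2\sum_{a=0}^{A-1}(3/2^d)^a+2n\ell^{-d}.\tag{11}
$$

We choose $\theta$ so that $\eta$ is a constant no larger than $c_0/(1280W)$. Then $|R-R_2|\le\mathcal A/40$, while $P\asymp n/(G\ell^d)$. Here $\asymp$ means equality up to constant factors.

Without *iii)*, the norm bound on the Dyson series gives $|R-R_2|=O((n\theta)^4)$ for $n\theta\le 1$. We then achieve $|R-R_2|\le\mathcal A/40$ by taking $(n\theta)^2$ to be a small constant times $\ell^{-d}$. The resulting orders of magnitude are:

| Case | $n$ | $G$ | $P$ | $g$ |
|---|---|---|---|---|
| $d=1$ | $t$ | $t^{1/2}$ | $1$ | $t^{-3/4}$ |
| $d\ge2$, fixed $\tau$ | $t$ | $1$ | $t^{1-d/2}$ | $t^{-1/2}$ |
| $d=3$, $\tau=t^{-1/2}$ | $t^{3/2}$ | $1$ | $1$ | $t^{-1/4}$ |
| Interacting | $t$ | not used | $t^{-d}$ | $t^{-1-d/4}$ |

By Hoeffding's inequality, $O(P^{-2}\log(1/\delta'))$ runs give an estimate $\hat R$ within $c_0P/40$ of $R$, except with probability $\delta'$. The three errors add up to at most $3\mathcal A/40$, and $\arcsin(3/40)<1/10$. Equation (8) excludes phase wrapping. Hence

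$$
\hat\omega(k)=\nu+\frac{\arg\hat R}{t}\qquad\text{satisfies}\qquad|\hat\omega(k)-\omega(k)|\le\frac1{10t}.\tag{12}
$$

This estimator involves neither the temperature nor the overlap integrals, and $g$ need only be known to within a constant factor.

#### 3. Reconstruction of the dispersion relation

We maintain Eq. (8) by refining the energy and the velocity together, in rounds $t=2^rt_0$. A round starts from estimates satisfying

$$
|\hat\nu-\omega(k_0)|\le\frac1{5t},\qquad|\hat u_i-\partial_i\omega(k_0)|\le\sqrt{M/t}\quad(i=1,\dots,d).\tag{13}
$$

Appendix B supplies these for $t=t_0$ in time $O(\log(1/\delta))$, with failure probability $\delta/2$.

Put $h=1/(2\sqrt{Mt})$ and measure at the $d+1$ momenta $k=k_0$ and $k_0+he_i$. Take $\nu=\hat\nu+\hat u\cdot(k-k_0)$, and let $u$ be the projection of $\hat u$ on the ball $|u|\le v_*$. By Taylor's theorem,

$$
|\nu-\omega(k)|\le\frac{\frac15+\frac12+\frac18}{t},\qquad |u-\nabla\omega(k)|\le\sqrt{dM/t}+Mh ,
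$$

so Eq. (8) holds.

The new estimates are $\hat\omega(k_0)$ and $[\hat\omega(k_0+he_i)-\hat\omega(k_0)]/h$. By Eq. (12), the error of the first is at most $1/(10t)$. The errors of the others are at most

$$
\frac1{5th}+\frac{Mh}2=0.65\sqrt{M/t}<\sqrt{M/(2t)} .
$$

This is Eq. (13) with $t$ doubled.

We stop after the first round $r_*$ with $t\ge1/(10\varepsilon)$, and allow round $r$ a failure probability $\delta_r=2^{r-r_*-2}\delta$. These probabilities sum to less than $\delta/2$. Round $r$ costs $O(tP^{-2}\log(1/\delta_r))$. Since $tP^{-2}$ grows geometrically with $r$, the total is of the order of the last term. This proves Result 1. In its first two rows, only $O(\log^2(1/\varepsilon))$ runs are needed at fixed $\delta$.

If *ii)* holds uniformly over the Brillouin zone, interpolation from $O(\varepsilon^{-d/2})$ momenta gives the whole band to within $O(\varepsilon)$. For a single-band hopping model of range at most $r_h$, a discrete Fourier transform over $(2r_h+1)^d$ momenta suffices. For fixed $r_h$ and $d\le3$, all hopping amplitudes are thus learned in time $O(1/\varepsilon)$, with no genericity assumption.

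### B. Limits of single-probe spectroscopy

Consider bosonic or fermionic quasiparticles at any fixed temperature, with

$$
H_{MB}=\int_k\omega(k)\,b_k^\dagger b_k,\qquad\Phi_x=\int_k\big(\gamma_kb_ke^{ik\cdot x}+\gamma_k'b_k^\dagger e^{-ik\cdot x}\big).\tag{14}
$$

We assume *i)*, that $\omega(k_0)>0$, and that $\omega,\gamma,\gamma'$ are smooth near $k_0$.

Already for $\gamma'=0$, any protocol built from runs of Eq. (1) needs $T\ge1/(24\varepsilon)$ to succeed with probability $2/3$ (Appendix C). The first two rows of Result 1 are therefore optimal among such protocols.

The need for motion holds for a much larger class of probes. Let the probe be any finite-dimensional system, with arbitrary preparation, driving and readout. Let it couple through

$$
\sum_x\big[B_x(s)\Phi_x+\mathrm{H.c.}\big],\qquad\sum_x\|B_x(s)\|\le g,\tag{15}
$$

where the probe operators $B_x$ are odd in the fermionic case. The sum covers the sites within a fixed distance $r_0$ of a classical path of speed at most $V$. The path and the controls are chosen before each run and may depend on all earlier outcomes.

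**Result 2.** *Let $d\ge2$ and $V<|\nabla\omega(k_0)|$. For every integer $N\geq2$ and all sufficiently small $\varepsilon$, there are two bands $\omega_\pm$ with*

$$
\|\omega_\pm-\omega\|_{C^N}=O(\sqrt\varepsilon),\qquad\omega_+(k_0)-\omega_-(k_0)=4\varepsilon,
$$

*such that distinguishing them with probability $2/3$ requires $gT\ge\varepsilon^{-N}$.*

The proof is in Appendix C. The two bands differ by a fine ripple transverse to the group velocity. In real space, the ripple affects only a region that moves away faster than the probe can follow.

An $\varepsilon$-accurate measurement would distinguish the two bands. If $\omega$ satisfies *ii)*, so do $\omega_\pm$, with slightly relaxed constants. Moreover, shrinking $\rho$ brings $v_*$ arbitrarily close to $|\nabla\omega(k_0)|$. Results 1 and 2 therefore place the boundary between polynomial and superpolynomial cost exactly at

$$
V_c=|\nabla\omega(k_0)| .\tag{16}
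$$

The case $V=0$ includes all the single-probe configurations of Ref. [4]. In the thermodynamic limit with $d\ge2$, no processing of their data recovers a general smooth band at polynomial cost.

## III. Applications

### A. 1D Kitaev chain

Take the infinite chain with hopping $J|l-j|^{-\alpha}$, $\alpha>0$, nearest-neighbour pairing $\Delta_p\neq0$, and $\Phi_x=c_x$. Its quasiparticle energy is

$$
E_k=\sqrt{e_k^2+4\Delta_p^2\sin^2k},\qquad e_k=2J\sum_{r\ge1}\frac{\cos kr}{r^\alpha}.
$$

The thermal state is Gaussian, and the anticommutation relations give $W=1$. The measure $S_k$ has lines at $\pm E_k$. The line at $-E_k$ has weight at least $(1-e_k/E_k)/4$ at every temperature, including zero.

Since $e_k$ is analytic for $k\ne0$, assumption *ii)* holds around every $k_0\ne0,\pi$. A probe of bounded speed therefore measures $E_{k_0}$ in time $O(1/\varepsilon)$, with final coupling $O(\varepsilon^{3/4})$. This includes the value $\alpha=0.3$ studied in Ref. [4], for which the energy and the group velocity diverge as $k\to0$. No rotating-wave approximation on the quasiparticles is needed.

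### B. 2D Bose-Hubbard superfluid

We describe the superfluid by Bogoliubov theory, with filling $n_0$, hopping $J$ and interaction $U>0$. Let $\Phi_x$ be the density fluctuation. Then Eq. (14) holds with

$$
\omega(k)=\sqrt{e_k(e_k+2Un_0)},\qquad e_k=2J(2-\cos k_x-\cos k_y),\qquad\gamma_k=\gamma_k'=\sqrt{n_0e_k/\omega(k)} .
$$

At inverse temperature $\beta$, the inequality $\coth z\le1+1/z$ gives

$$
\gamma_k^2\coth\frac{\beta\omega(k)}2\le n_0+\frac1{\beta U},
$$

so *i)* holds despite the gapless phonons. The emission line at $-\omega(k)$ satisfies *ii)* around every $k_0\ne0$. The critical speed at momentum $k$ is

$$
V_c=\frac{2J(e_k+Un_0)}{\omega(k)}\sqrt{\sin^2k_x+\sin^2k_y},
$$

which tends to the sound speed $\sqrt{2JUn_0}$ at long wavelength. A faster probe attains the Heisenberg limit, with final coupling $O(\sqrt\varepsilon)$. A slower probe cannot reconstruct general smooth deformations of this band in polynomial time.

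## IV. Conclusions

A single weakly coupled probe can perform momentum-resolved spectroscopy of an infinite Gaussian lattice system at the Heisenberg limit. In two dimensions, as its speed crosses the group velocity, the cost drops from superpolynomial to $O(1/\varepsilon)$.

The protocol assumes switchable coupling, ideal transport, and probe coherence over times of order $1/\varepsilon$. Its constants have not been optimized. The lower bound for slow probes concerns bands of unknown form, and does not exclude efficient static protocols for finite-parameter families such as those of Ref. [13]. The optimal exponents remain open for interacting systems, and for bounded speed in $d\ge3$.

## Appendix A: Moving Probe - Transition probability

Throughout, $o(1)$ refers to $t\to\infty$, uniformly over systems obeying *i)* and *ii)*, and $\operatorname{sinc}z=\sin z/z$. Odd orders in $g$ do not contribute to the probe population.

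### 1. Second order

For a fixed path, Eqs. (2) and (6) give the second-order probability

$$
\int_q\int S_{k+q}(d\omega)\left|\int ds\,g(s)\,e^{i[(\omega-\nu)s-q\cdot x(s)]}\,e^{-i\varphi\mathbf 1_{\text{second scan}}}\right|^2 .
$$

The combination (7) selects the cross term proportional to $e^{-i\varphi}$. Averaging over the independent scans, $Z$ and $\zeta$, we obtain

$$
R_2=\int_q\int S_{k+q}(d\omega)\,|F(q,\omega)|^2f_\ell(q)\operatorname{sinc}\!\big[(\omega-\nu)t^{1/4}\big]\,e^{i(\omega-\nu)t-iq\cdot[ut]},\tag{A1}
$$

where

$$
F(q,\omega)=\theta\operatorname{sinc}\frac{(\omega-\nu)D}2\,\prod_{a=0}^Af_{2^a}(q)\sum_{j=0}^{n-1}e^{i(\omega-\nu)s_j-iq\cdot[us_j]} .
$$

Note that $|F|\le n\theta$. Let $Q=\{q:|q|_\infty\le\kappa/\ell\}$, with $\kappa\ge1$. For large $t$, the set $k+Q$ lies in the ball of assumption *ii)*. We split Eq. (A1) into three parts.

*Momenta outside $Q$.* Each one-dimensional factor of $f_\ell$ is at most $\pi^2/(\ell q_i)^2$. Hence $\int_{q\notin Q}f_\ell\le\pi d\,\ell^{-d}/\kappa$, and this part is at most $\pi dWP/\kappa$ in modulus.

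*The measure $S'$ inside $Q$.* Here $|\omega-\nu|\ge\Delta-1/t\ge\Delta/2$. The sinc factor in Eq. (A1) bounds this part by $2WP/(\Delta t^{1/4})$.

*The line inside $Q$.* Put $\psi=[\omega(k)-\nu]t$. Equation (8) and Taylor's theorem give

$$
t\,|\omega(k+q)-\omega(k)-u\cdot q|\le b:=\frac{2d\sqrt M\kappa}K+\frac{dM\kappa^2}{2K^2}.\tag{A2}
$$

Rounding to the lattice changes phases by $o(1)$. Since $\omega(k+q)-\nu=O(t^{-1/2})$, both sinc factors are $1-o(1)$. This part therefore differs from $\mathcal Ae^{i\psi}$ by at most $[b+o(1)]\mathcal A$, where

$$
\mathcal A=\int_{q\in Q}w(k+q)\,|F(q,\omega(k+q))|^2f_\ell(q).
$$

To bound $\mathcal A$ from below, take $b\le1/120$ and restrict to $|q|_\infty\le1/\ell$. This set has measure $(\pi\ell)^{-d}$. Because $s_j\le t/2$, every phase in the sum defining $F$ has modulus at most $(1+b)/2+o(1)\le1$. The sum thus has modulus at least $n\cos1>n/2$.

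Each one-dimensional factor of $f_L$ is at least $1-L^2q_i^2/12$, and $\sum_a4^a\le4\ell^2/3$. Hence $f_\ell\geq\prod_af_{2^a}\ge(8/9)^d$. It follows that $|F|^2f_\ell\ge n^2\theta^2/(8\cdot2^d)$ on this set, and so $\mathcal A\ge c_0P$.

Now choose $\kappa$ so that $\pi dW/\kappa\le c_0/120$. Next choose $K$ so that $b\le1/120$. Finally choose $t_0$ so that the remaining errors total at most $\mathcal A/120$. This proves Eq. (9).

### 2. Higher orders

In the interaction picture, the term of order $2m$ in $\Gamma$ is the average over paths of

$$
(-1)^m\int_{r_1<\dots<r_{2m}}d^{2m}r\,\big\langle[H_I(r_1),[\dots,[H_I(r_{2m}),\sigma^+\sigma^-]\dots]]\big\rangle .
$$

The commutator contains $4^m$ operator orderings. In each, at most one assignment of $\sigma^\pm$ to the vertices survives, because raising and lowering must alternate. Wick's theorem then gives $(2m-1)!!$ pairings. For any path the term is bounded by $[2W(2n\theta)^2]^m/m!$, so the series converges absolutely and can be averaged term by term. We refine this bound in three steps.

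*Step 1: positivity.* Fix $\zeta$, the times, an ordering and a pairing. Let $Y_i$ be the random part of the position of vertex $i$. It equals the displacement $y$ of Eq. (4) in the first scan, and $y+Z$ in the second. By *i)*, the contraction of a pair $(i,i')$ has the form

$$
\int_qc_{ii'}(q)\,e^{iq\cdot(Y_i-Y_{i'})},\qquad|c_{ii'}|\le W,
$$

with $c_{ii'}$ independent of the $Y$'s. The only other random factors are the vertex phases $e^{\pm ik\cdot Y_i}$.

At fixed pair momenta, the average of all these exponentials is a product of the functions $f_L$, since every $Y_i$ is a sum of independent variables with laws $\mu_L$. This average is therefore nonnegative, and replacing each $c_{ii'}$ by $W$ gives an upper bound on the modulus. The momentum integrals then impose $Y_i=Y_{i'}$. Apart from the factors $g(r_i)$, the averaged diagram is thus bounded by

$$
W^m\Pr\big[\,Y_i=Y_{i'}\text{ for every pair}\,\big].\tag{A3}
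$$

Fermionic signs and anomalous contractions do not affect this bound.

*Step 2: coincidences.* A term with an even number of vertices in the second scan is invariant under $\varphi\to\varphi+\pi$ and drops out of $R$. Every remaining pairing contains a pair that joins the two scans.

Number the kicks of the run $0,\dots,2n-1$, and let $j_i$ be the kick containing $r_i$. Condition on all the $\xi$'s used up to kick $j$. For $r\ge1$, the displacement $y_{j+r}$ contains a fresh variable of level $a(r)=\min(A,\lfloor\log_3r\rfloor)$. It therefore takes any prescribed value with probability at most $p_r=2^{-da(r)}$. Set $p_0=1$. Each level $a<A$ occurs for $2\cdot3^a$ values of $r$, so

$$
\sum_{r=0}^{2n-1}p_r\le G .
$$

Call the later vertex of a pair *closing*, and let $i_*$ be the first closing vertex of a pair that joins the scans. Given all the $y$'s, that pair coincides for exactly one value $z_*$ of $Z$, which has probability at most $\ell^{-d}$. This value depends only on the displacements at vertices up to $i_*$.

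After substituting $Z=z_*$, the condition at any other closing vertex $i$ prescribes $y_{j_i}$ as a function of the displacements at earlier vertices. Successive conditioning gives

$$
\Pr\big[\,Y_i=Y_{i'}\text{ for every pair}\,\big]\le\ell^{-d}\prod_{\substack{i\text{ closing}\\ i\ne i_*}}p_{j_i-j_{i-1}} .\tag{A4}
$$

*Step 3: time integrals.* The product in Eq. (A4) runs over $m-1$ vertices. For these we keep only the constraints $r_i>r_{i-1}$. For the other $m+1$ vertices we keep only their mutual ordering.

Integrate the first group in decreasing order of $i$, including the weights $g(r_i)$. Each integral is at most $\theta G$. The second group gives $(2n\theta)^{m+1}/(m+1)!$. Using $(2m-1)!!\le2^mm!$, the contribution of order $2m$ to $R$ satisfies

$$
|R_{2m}|\le4^m(2m-1)!!\,W^m\ell^{-d}(\theta G)^{m-1}\frac{(2n\theta)^{m+1}}{(m+1)!}\le16\,WP\,\eta^{m-1}.
$$

Summing over $m\ge2$ proves Eq. (10).

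## Appendix B: Moving Probe - Initial estimate

We show that $\omega(k)$, for $|k-k_0|\le\rho/2$, can be measured to any fixed accuracy in time $O(\log(1/\delta))$ and at speed at most $V$. The finite differences of Sec. II A 3, taken at $t=t_0/2$, then give Eq. (13) at $t=t_0$.

Use just two kicks, of duration $1/\Omega$ and area $\theta$, separated by $(x,s)$. Let the probe frequency be $\nu_0$, with an extra phase $\varphi$ on the second kick. Equation (7) gives

$$
R=\theta^2e^{-i\nu_0s}\,\tilde C(x,s)+O(\theta^4).
$$

Here $\tilde C$ is Eq. (2) with $S_k$ replaced by $\tilde S_k=\operatorname{sinc}^2[(\omega-\nu_0)/(2\Omega)]\,S_k$. The line now has a Lipschitz weight $\tilde w\ge0.9w_0$. The remainder is uniform in $(x,s)$, by either *iii)* or the boundedness of $\Phi$.

Fix $v_*<V'<V$. Let $\chi(x)=\int\hat\chi(p)e^{ip\cdot x}d^dp$ be smooth, equal to $1$ for $|x|\le v_*$, and zero for $|x|\ge V'$. Let $f(\omega)=\int\hat f(r)e^{i\omega r}dr$ be smooth, equal to $1$ for $|\omega-\nu_0|\le\Omega$, and zero for $|\omega-\nu_0|\ge\Omega+\Delta$. Define

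$$
\Xi(k,s)=\sum_x\chi(x/s)\,e^{ik\cdot x}\int_{|r|\le\sqrt s}dr\,\hat f(r)\,\tilde C(x,s+r).
$$

For large $s$, every separation in this expression can be covered at speed $V$. Poisson summation gives, as $s\to\infty$,

$$
\Xi(k,s)=\int d^dp\,\hat\chi(p)\int\tilde S_{k+p/s}(d\omega)\,f(\omega)e^{i\omega s}+o(1).
$$

The error is at most $W\|\hat\chi\|_1\int_{|r|>\sqrt s}|\hat f|$.

The region $|p|>s^{1/4}$ contributes $o(1)$. In the remaining region $f$ selects the line, and

$$
s\,\omega(k+p/s)=s\,\omega(k)+p\cdot\nabla\omega(k)+O(s^{-1/2}).
$$

Since $\chi(\nabla\omega(k))=1$, we obtain

$$
\Xi(k,s)=\tilde w(k)\,e^{i\omega(k)s}+o(1),
$$

uniformly over the allowed systems. The ratio $\Xi(k,s+1/\Omega)/\Xi(k,s)$ therefore tends to $e^{i\omega(k)/\Omega}$. This determines $\omega(k)$, because $\omega(k)/\Omega$ lies in a known interval of length $2$.

For fixed accuracy, $s$ is a large constant and $\theta$ a small constant. Sampling $(x,r)$ uniformly from their bounded range gives a bounded estimator of $\Xi$ with arbitrarily small bias. By Hoeffding's inequality, $O(\log(1/\delta))$ runs suffice.

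## Appendix C: Lower bounds

### 1. Dependence on the correlation functions

Consider two Gaussian systems of the same statistics, both obeying *i)*. Suppose that all their two-point functions differ by at most $\Lambda$ whenever $|x|\le V|s|+2r_0$. We claim that, for a run of duration $t$ with the coupling (15), the outcome distributions differ in total variation by at most

$$
8g^2t^2\Lambda.\tag{C1}
$$

Bounds of this kind appear in Refs. [22–24]. We derive this form by the standard method of Gaussian interpolation.

An event corresponds to a probe operator $0\le\Pi\le1$, and has probability

$$
\Gamma=\Big\langle\mathcal T_c\,\Pi\,e^{-i\int dz\,B(z)\Phi(z)}\Big\rangle .
$$

Here $\mathcal T_c$ orders operators along the forward and backward time contour, with $\Pi$ at the turning point. The label $z$ comprises the contour time, the site, and the choice between $\Phi$ and $\Phi^\dagger$. Thus $\int|dz|\,\|B(z)\|\le4gt$.

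Couple the probe to independent copies of both systems through $\sqrt\lambda\,\Phi_++\sqrt{1-\lambda}\,\Phi_-$. This field is Gaussian, with contour-ordered covariance $\lambda C_++(1-\lambda)C_-$. The $m$th term of the Wick series is bounded by $(8Wg^2t^2)^m/m!$, and the series can be differentiated term by term. The derivative replaces one contraction by $C_+-C_-$, and the other contractions resum to the full evolution:

$$
\frac{d\Gamma}{d\lambda}=-\frac12\iint dz\,dz'\,(\pm)(C_+-C_-)(z,z')\,\Big\langle\mathcal T_c\,\Pi\,B(z)B(z')\,e^{-i\int B\Phi}\Big\rangle_\lambda .
$$

For fermions each vertex $B\Phi$ is even, so extracting the marked pair gives only an overall sign.

The last expectation contains only unitaries, $\Pi$ and the two insertions. It is therefore bounded by $\|B(z)\|\|B(z')\|$. Any two points touched in a run have a separation with $|x|\le V|s|+2r_0$. Hence $|d\Gamma/d\lambda|\le\frac12(4gt)^2\Lambda$, which gives Eq. (C1).

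For an adaptive protocol, couple the two experiments run by run. The probability that their outcomes ever differ is at most $8g^2T^2\Lambda$, since $\sum_it_i^2\le T^2$. Distinguishing them with probability $2/3$ requires a total variation of at least $1/3$, and so

$$
gT\ge(24\Lambda)^{-1/2}.\tag{C2}
$$

### 2. Slow probes

Let $e_\parallel$ be the unit vector along $\nabla\omega(k_0)$, and let $e_\perp$ be a unit vector orthogonal to it. Choose a ball around $k_0$ on which $\omega,\gamma,\gamma'$ are smooth, $\omega$ is bounded away from zero, and $\partial_\parallel\omega\ge V+2c$ for some $c>0$. Let $\chi$ be a smooth real function supported inside this ball, with $\chi(k_0)=1$. Set

$$
\omega_\pm(k)=\omega(k)\pm2\varepsilon\chi(k)\cos(Lq_\perp),\qquad q_\perp=e_\perp\cdot(k-k_0),\qquad L=\varepsilon^{-1/(2N)} .
$$

These bands have the two properties displayed in Result 2.

By Eq. (14), the difference between corresponding two-point functions of the two systems is a sum of at most two terms. Up to complex conjugation, each has the form

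$$
I(x,s)=\int_ka(k)\big[\mathcal N(\omega_+)e^{i\omega_+s}-\mathcal N(\omega_-)e^{i\omega_-s}\big]e^{-ik\cdot x}.\tag{C3}
$$

Here $a$ is a product of two amplitudes. The factor $\mathcal N$ is the thermal occupation, or one plus (bosons) or minus (fermions) that occupation. Both $a$ and $\mathcal N$ are smooth on the relevant sets. We bound $I$ for $|x|\le V|s|+2r_0$, with an arbitrary integer $m\ge2$.

*Long times, $|s|>\sqrt L$.* The bracket vanishes outside the support of $\chi$. Insert a smooth cutoff that equals $1$ on that support and is itself supported in the ball, and treat the two terms separately.

The derivative $\partial_\parallel$ does not act on $\cos(Lq_\perp)$. All derivatives along $e_\parallel$ of $\omega_\pm$ and of the amplitudes are therefore bounded uniformly in $\varepsilon$. For small $\varepsilon$,

$$
|\partial_\parallel(\omega_\pm s-k\cdot x)|\ge c|s|-2r_0\ge c|s|/2,
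$$

while the higher derivatives of this phase along $e_\parallel$ are $O(|s|)$. Integrating by parts $m$ times along $e_\parallel$ gives $I=O(|s|^{-m})=O(L^{-m/2})$.

*Short times, $|s|\le\sqrt L$.* Regard $\phi=Lq_\perp$ as an independent variable. The bracket in Eq. (C3) changes sign under $\phi\to\phi+\pi$. Its Fourier series is therefore $\sum_{j\text{ odd}}h_j(k,s)e^{ij\phi}$, with no constant term.

The coefficients $h_j$ are supported in the support of $\chi$. Their $k$-derivatives of order $l$ are $O((1+|s|)^l)$, uniformly in $j$ and $\varepsilon$. Integrating by parts $m$ times against $e^{ijLq_\perp}$ gives

$$
|I|\le C_m\sum_{j\text{ odd}}\left(\frac{1+|s|+|x|}{|j|L}\right)^m=O(L^{-m/2}).
$$

Thus $\Lambda=O(\varepsilon^{m/(4N)})$ for every $m$. Taking $m>8N^2$ in Eq. (C2) proves Result 2.

### 3. Heisenberg bound

Take $\gamma'=0$, and shift both the band and the chemical potential by $\pm2\varepsilon$. The state is unchanged, and $\Phi_x(s)$ acquires a factor $e^{\mp2i\varepsilon s}$. In the interaction picture with respect to $H_{MB}$, the propagator of Eq. (1) becomes

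$$
U_\pm(t)=e^{\mp2i\varepsilon t\sigma^+\sigma^-}\,U_{\nu\mp2\varepsilon}(t),
$$

where $U_\nu$ is the propagator for the unshifted band and splitting $\nu(s)$. Duhamel's formula gives $\|U_+-U_-\|\le8\varepsilon t$.

For any probe preparations and final measurements, chosen adaptively or not, the total variation between the two experiments is thus at most $8\varepsilon T$. An $\varepsilon$-accurate estimate distinguishes them, so success with probability $2/3$ requires $T\ge1/(24\varepsilon)$.
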